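# The optimal functional calculus for generalized differential subalgebras of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores constructed a functional calculus for Banach \*-subalgebras of C\*-algebras satisfying $\|a^k\|\le C\|a\|^p\|a\|_B^{k-p}$. We determine the optimal growth of $e^{ith}$ in this class, and exactly which functions operate on all its members. We then replace the exponent $p$ by a convex gauge and find the exact thresholds at which the inequality forces symmetry and \*-regularity. We also characterize the Wiener property and the automatic continuity of intertwining operators, without assuming approximate identities.

## 1. Introduction

### 1.1. Setting and known results

Throughout, $A$ is a dense \*-subalgebra of a C\*-algebra $B$, and $A$ is a Banach algebra with isometric involution in its own norm $\|\cdot\|$. A continuous involution can be made isometric by an equivalent renorming. Necessarily $\|a\|_B\le\|a\|$. We write $A^+=A\oplus\mathbb C1$. Ideals are two-sided, and $K^n$ is the linear span of the products of $n$ elements of $K$.

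A continuous $f:\mathbb R^d\to\mathbb C$ *operates* on $A$ if $f(h_1,\dots,h_d)\in A^+$ for all commuting self-adjoint $h_j\in A$. The algebra $A$ is *symmetric* if every $a^*a$ has nonnegative spectrum. It is *\*-regular* if the canonical map $\operatorname{Prim}C^*(A)\to\operatorname{Prim}_*A$ is a homeomorphism. It has the *Wiener property* (W) if every proper closed ideal is annihilated by a nonzero topologically irreducible \*-representation.

Let $k\ge2$ be an integer and let $p,q>0$ with $p+q=k$. Then $A$ is *$(k,p,q)$-differential* if
$$\|a^k\|\le C\|a\|^p\|a\|_B^q\qquad(a\in A).\tag{1}$$

Kissin and Shulman [KS] proved that $C^\infty$ functions operate under the stronger Leibniz inequality $\|ab\|\le C(\|a\|\|b\|_B+\|a\|_B\|b\|)$. Shin and Sun [SS] deduced norm-controlled inversion from (1). To my knowledge, the best general results on the questions studied here are those of Flores [F1]. Under (1), he proved the following.

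* For $h=h^*$, one has $\|e^{ith}\|=O(e^{|t|^\tau})$ for every $\tau>\log_k\max\{k-1,p\}$. Hence $f$ operates if $\int|\hat f(t)|e^{|t|^\tau}dt<\infty$ for such a $\tau$.
* $A$ is symmetric and \*-regular. It has (W) if it has a bounded approximate identity.
* Intertwining operators from $A$ into Banach bimodules are continuous if all closed \*-ideals of finite codimension have bounded left approximate identities.

Theorem 1.2 of [F1] states (W) without the approximate identity that its proof assumes. Some hypothesis is needed. The algebra $\{f\in C^1[0,1]:f(0)=0\}$ is $(2,1,1)$-differential, and its ideal $\{f:f'(0)=0\}$ violates (W).

The later papers [F2] and [CW] concern particular Sobolev and Gevrey algebras rather than the general class (1).

### 1.2. New results

For an increasing concave function $\omega$ on $[0,\infty)$, let $\mathcal D_\omega$ consist of the compactly supported continuous $f$ on $\mathbb R^d$ such that
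$$\hat f(\xi)=O(e^{-\mu\omega(|\xi|)})\quad\text{for every }\mu>0.$$
Let $\mathcal E_\omega$ consist of the functions that agree on each compact set with an element of $\mathcal D_\omega$. For $\omega(t)=\log(1+t)$ this is $C^\infty$. For $\omega(t)=t^\sigma$ it is the Gevrey–Beurling class of order $1/\sigma$.

**Theorem A.** *Fix $(k,p,q)$ and $d\ge1$.*

1. *Let $p>1$ and $\sigma=\log_kp$. Under (1), $\|e^{ith}-1\|\le c\,e^{c|t|^\sigma}$ uniformly for self-adjoint $h$ with $\|h\|\le1$. Some unital commutative algebra satisfying (1) has a self-adjoint $h$ with $\|e^{ith}\|\ge e^{t^\sigma}$ for all $t\ge1$. A function operates on all $(k,p,q)$-differential algebras if and only if it lies in the Gevrey–Beurling class of order $1/\sigma$.*
2. *If $p=1$, the growth is polynomial. A function operates on all $(k,1,k-1)$-differential algebras if and only if it is $C^\infty$.*
3. *If $p<1$, then $A=B$.*

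For $(k,p,q)=(4,2,2)$, for example, the range $\tau>0.792\ldots$ of [F1] becomes the exact exponent $1/2$. For $p\ge k-1$ and $p>1$, we obtain the endpoint and its optimality.

Next we weaken the hypothesis. A *gauge* is a convex function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$ whose difference quotients lie in $[\rho,k]$ for some $\rho>1$. Call $A$ *$(k,\phi)$-differential* if, for some $C\ge1$,
$$\|a^k\|\le Ce^{\phi(x)}\qquad\text{whenever }x\ge0,\ \ \|a\|\le e^x,\ \ \|a\|_B\le1.\tag{2}$$
For $\phi(x)=px$ this is equivalent to (1). Since increasing $p$ weakens (1), every algebra satisfying (1) satisfies (2) for a linear gauge of slope less than $k$.

Lemma 1 attaches to $\phi$ a concave function $\omega$ with $\omega(1)=1$ and $\omega(kt)=\phi(\omega(t))$. Put
$$\ell_n=k^{-n}\phi^{\circ n}(1)=k^{-n}\omega(k^n).$$
For $\phi(x)=px$ we get $\omega(t)=t^{\log_kp}$ and $\ell_n=(p/k)^n$.

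**Theorem B.** *Let $\phi$ be a gauge.*

1. *Under (2), $\|e^{ith}-1\|\le c\,e^{c\omega(|t|)}$ uniformly for self-adjoint $h$ with $\|h\|\le1$. Some unital commutative algebra satisfying (2) has a self-adjoint $h$ with $\|e^{ith}\|\ge e^{\omega(t)}$ for all $t\ge1$.*
2. *All $(k,\phi)$-differential algebras are symmetric if and only if $\ell_n\to0$.*
3. *They are all \*-regular if and only if $\sum\ell_n<\infty$.*
4. *If $\sum\ell_n<\infty$, the functions that operate on all of them are exactly those in $\mathcal E_\omega$.*

For example, let $\gamma>0$ and consider the condition
$$\|a^k\|\le C\,r^{\,k-\gamma/\log\log r}\qquad(\|a\|_B\le1,\ \|a\|\le r,\ r\text{ large}).\tag{3}$$
It always forces symmetry, and it forces \*-regularity exactly when $\gamma>k\log k$. For every $\gamma$ it admits algebras that satisfy no inequality of type (1); see the end of Section 5.

For a Banach algebra $R$, put $\beta_n(R)=\sup\{\|r_1\cdots r_n\|:\|r_i\|\le1\}$. One calls $R$ *topologically nilpotent* if $\beta_n(R)^{1/n}\to0$.

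**Theorem C.** *Let $A$ satisfy (2) with $\sum\ell_n<\infty$. Let $I$ be a closed ideal, and let $K=A\cap\overline I^{B}$ be the kernel of its hull.*

1. *$K/I$ is topologically nilpotent. The algebra $A$ has (W) if and only if it has no nonzero topologically nilpotent quotient. This holds whenever multiplication $A\hat\otimes A\to A$ is onto.*
2. *If (1) holds with $p=1$, then $K^N\subset I$ for some $N=N(k,C)$, and $A$ has (W) if and only if $A^2$ is dense in $A$.*
3. *For every $(k,p,q)$ with $p>1$, there is a commutative $(k,p,q)$-differential algebra with dense square that fails (W).*

A linear map $\theta$ from $A$ into a Banach $A$-bimodule is *intertwining* if $\xi\mapsto\theta(a\xi)-a\theta(\xi)$ and $\xi\mapsto\theta(\xi a)-\theta(\xi)a$ are continuous for each $a\in A$. Derivations are examples.

**Theorem D.** *Let $A$ satisfy (2) with $\sum\ell_n<\infty$. The following are equivalent.*

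* *(a) Every intertwining operator from $A$ into a Banach $A$-bimodule is continuous.*
* *(b) For every closed \*-ideal $K$ of finite codimension, including $K=A$, the ideal $K^2$ is closed and of finite codimension, and its norm is equivalent to*
$$\|a\|_{\rm pr}=\inf\Big\{\sum_{i=1}^n\|b_i\|\|c_i\|:\ n\in\mathbb N,\ a=\sum_{i=1}^nb_ic_i,\ b_i,c_i\in K\Big\}.$$

By Cohen's factorization theorem, Theorems C(1) and D contain the corresponding results of [F1] listed above.

**Sources of ideas.** The Fourier integral calculus is Dixmier's [Di]. Bounding spectral radii by power inequalities is Brandenburg's trick [Br]. Our models are approximation algebras, as in [AL, GK]. Lemma 6 is a standard local unit argument; compare [Lu]. Topological nilpotence was related to factorization and to the Nagata–Higman theorem in [Dx, DM]. Section 8 uses the gliding hump argument of [BC] and adapts ideas of [DW] on ideals of finite codimension.

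## 2. Preliminaries

Besides textbook facts, we use three theorems.

**(NH) Nagata–Higman** [Hi]. If $y^m=0$ for all $y$ in a complex associative algebra $R$, then $R^{2^m-1}=0$.

**(BB) Beurling–Björck** [Bj, §§1.3–1.4]. Let $\omega$ be continuous, increasing and concave, with $\omega(0)=0$. Suppose $\log t=O(\omega(t))$ at infinity and $\int_1^\infty\omega(t)t^{-2}dt<\infty$. For any compact $L$ and open $U\supset L$ in $\mathbb R^d$, there is $\chi\in\mathcal D_\omega$ supported in $U$, with $0\le\chi\le1$ and $\chi=1$ on $L$.

**(CL) Cartwright–Levinson** [Le, Ch. V]. Let $\omega\ge0$ be increasing with $\int_1^\infty\omega(t)t^{-2}dt=\infty$. If $f\in C(\mathbb T)$ vanishes on an arc and $\hat f(n)=O(e^{-\omega(|n|)})$, then $f=0$.

In the setting of (BB), $\omega$ is subadditive. Thus $\mathcal D_\omega$ and $\mathcal E_\omega$ are dilation-invariant \*-algebras. Convolving a truncated coordinate function with an even element of $\mathcal D_\omega$ of integral one shows that coordinates lie in $\mathcal E_\omega$. Multiplying by a cutoff, we obtain for each $\varepsilon>0$ a real function
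$$g_\varepsilon\in\mathcal D_\omega(\mathbb R),\qquad g_\varepsilon(x)=x\ \text{ for }|x|\le\varepsilon,\qquad |g_\varepsilon|\le2\varepsilon.\tag{4}$$

**Lemma 1.** *For every gauge $\phi$ there is a concave increasing bijection $\omega$ of $[0,\infty)$ with $\omega(1)=1$ and $\omega(kt)=\phi(\omega(t))$.*

*Proof.* We use the classical Koenigs iteration. Put $x_n=\phi^{\circ n}(1)\ge\rho^n$, $\psi=\phi^{-1}$, and $\kappa=\lim_{x\to\infty}\phi(x)/x\in[\rho,k]$.

The functions $v_n(t)=\psi^{\circ n}(x_nt)$ are concave and increasing, and they fix $0$ and $1$. Hence $0\le v_n(t)\le\max(1,t)$. Concavity gives $\psi(x_{n+1}t)\ge x_nt$ for $t\le1$, and the reverse inequality for $t\ge1$. So $v_n(t)$ is monotone in $n$. It converges to a concave nondecreasing function $v$, locally uniformly on $(0,\infty)$.

Letting $n\to\infty$ in $\phi(v_{n+1}(t))=v_n(tx_{n+1}/x_n)$ gives $\phi(v(t))=v(\kappa t)$. In particular $v(\kappa^{-n})\to0$ and $v(\kappa^n)\to\infty$, so $v$ is a bijection. Take $\omega(t)=v(t^{\log_k\kappa})$. ∎

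We have $\rho\,\omega(t)\le\omega(kt)\le k\,\omega(t)$, so $\omega$ grows at least like a positive power. Since $\omega(t)/t$ is nonincreasing,
$$\ell_n\to0\iff\omega(t)=o(t),\qquad\quad\sum\ell_n<\infty\iff\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty.$$

Below, *the case $p=1$* means (2) with $\phi(x)=x$. In that case we set $\omega(t)=\log(1+t)$.

## 3. Growth and functional calculus

**Proposition 2.** *Under (2), and also in the case $p=1$, there is $c=c(k,\phi,C)$ such that $\|e^{ith}-1\|\le ce^{c\omega(|t|)}$ for all $h=h^*$ with $\|h\|\le1$.*

*Proof.* Put $u(t)=e^{ith}-1\in A$, $\alpha=1-1/k$, and
$$M(T)=\max\Big\{1,\ \sup_{|t|\le T}\|u(t)\|\Big\}.$$
Then $M(1)\le e$. The binomial theorem gives
$$u(t)^k=\sum_{j=1}^k(-1)^{k-j}\binom kj\,u(jt).$$
Solve for $u(kt)$ and apply (2) to $u(t)/2$. This gives
$$M(T)\le2^kC\,e^{\phi(\log M(T/k))}+2^kM(\alpha T).\tag{5}$$
The last term is linear in $M$, which is what removes the exponent $k-1$ of [F1].

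In the case $p=1$, (5) gives $M(T)\le2^k(C+1)M(\alpha T)$. So $M$ grows polynomially.

For a gauge, choose $D\ge0$ with $2^kCe^{-(\rho-1)D}\le\frac12$. By concavity,
$$\omega(s)-\omega(\alpha s)\ge\frac{\omega(ks)-\omega(s)}{k(k-1)}\ge\frac{\rho-1}{k(k-1)}\,\omega(s).$$
So we can choose $\lambda\ge1$ such that $\omega(\lambda/k)\ge D+1$ and $\omega(s)-\omega(\alpha s)\ge(k+1)\log2$ for all $s\ge\lambda$. We claim that
$$\log M(T)\le\omega(\lambda T)-D\qquad(T\ge1/k).$$
This holds on $[1/k,1]$. Suppose it holds on $[1/k,\alpha^{-n}]$, and let $1<T\le\alpha^{-n-1}$. Both $T/k$ and $\alpha T$ lie in that interval. Thus
$$\phi(\log M(T/k))\le\phi\big(\omega(\lambda T/k)-D\big)\le\omega(\lambda T)-\rho D.$$
By the choices of $D$ and $\lambda$, each term on the right of (5) is at most $\frac12e^{\omega(\lambda T)-D}$. This proves the claim. Finally, $\omega(\lambda T)\le\lambda\omega(T)$. ∎

Suppose that $\sum\ell_n<\infty$ or that $p=1$. Let $h=(h_1,\dots,h_d)$ be a commuting self-adjoint tuple and let $f\in\mathcal D_\omega$. By Proposition 2 and rescaling, the integral
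$$f(h)=(2\pi)^{-d}\int\hat f(\xi)\,e^{i\xi_1h_1}\cdots e^{i\xi_dh_d}\,d\xi$$
converges in $A^+$. By Fourier inversion it agrees with the continuous calculus of $B^+$. Hence **every $f\in\mathcal E_\omega$ operates**, and $f(h)\in A$ when $f(0)=0$. For $d=1$, $f\in\mathcal D_\omega$ and $\|h\|\le1$,
$$\|f(h)\|\le(1+c)\int|\hat f(t)|\,e^{c\omega(|t|)}\,dt.\tag{6}$$

**Proof of Theorem A(3).** Let $p<1$ and take $C\ge1$. Then $A$ also satisfies (1) with $p=1$, so smooth functions operate. Iterating (1) gives $\|a^{k^n}\|\le C^{1/(1-p)}\|a\|^{p^n}$ when $\|a\|_B\le1$.

Let $h=h^*$, $f\in C_c^\infty(\mathbb R\setminus\{0\})$ and $y=f(h)$, and suppose $\|y\|_B\le1$. Choose $g\in C_c^\infty(\mathbb R\setminus\{0\})$ with $0\le g\le1$ and $gf=f$. For large $n$, the element $v=g(h)^{k^n}$ satisfies $vy=yv=y$ and $\|v\|\le C_1:=2C^{1/(1-p)}$. From
$$ky=\frac1{2\pi}\int_0^{2\pi}(v+e^{is}y)^ke^{-is}\,ds$$
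we get $k\|y\|\le2^qC(C_1+\|y\|)^p$. As $p<1$, this bounds $\|y\|$ by a constant $C_2$.

By homogeneity, $\|f(h)\|\le C_2\|f(h)\|_B$ for all $f\in C_c^\infty(\mathbb R\setminus\{0\})$. Choose such functions $f_n$ converging uniformly to $x$ on the spectrum of $h$. Then $f_n(h)$ is Cauchy in $A$, with limit $h$. So $\|h\|\le C_2\|h\|_B$. The two norms are therefore equivalent, and $A=B$. ∎

## 4. Products, symmetry and \*-regularity

Although (2) concerns the powers of one element, it also controls products of noncommuting elements.

**Proposition 3.** *Assume (2) with $\ell_n\to0$. For every $R>0$,*
$$\limsup_{n\to\infty}\ \sup\{\|a_1\cdots a_n\|:\|a_i\|\le R,\ \|a_i\|_B\le1\}^{1/n}\le1.$$

*Proof.* The function $\eta(x)=kx-\phi(x)$ is concave and nondecreasing, with $\eta(0)=0$. Rescaling (2) shows that
$$\|y\|\le1,\quad\|y\|_B\le e^{-x}\quad\Longrightarrow\quad\|y^k\|\le Ce^{-\eta(x)}.\tag{7}$$

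Put $m=2^k-1$. Apply (NH) to the free nonunital algebra on $X_1,\dots,X_m$ modulo the ideal generated by all $k$-th powers. We obtain an identity of noncommutative polynomials
$$X_1\cdots X_m=\sum_jU_jY_j^kV_j,$$
where the sum is finite and the $Y_j$ have no constant term. We may normalize each $Y_j$ so that the moduli of its coefficients sum to at most one.

If $\|a_i\|\le1$ and $\|a_i\|_B\le e^{-x}$, then (7) applies to each $Y_j(a_1,\dots,a_m)$. So $\|a_1\cdots a_m\|\le e^{c-\eta(x)}$ for a constant $c\ge0$. Rescaling again,
$$\|a_i\|\le e^x,\quad\|a_i\|_B\le1\quad\Longrightarrow\quad\|a_1\cdots a_m\|\le e^{mx-\eta(x)+c}.\tag{8}$$

Let $y_n$ be $\log^+$ of the supremum in the statement. This sequence is subadditive, so $y_n/n\to L=\inf y_n/n$. Suppose $L>0$. By (8), $y_{mn}\le my_n-\eta(Ln)+c$. Hence
$$\frac{\eta(Lm^j)-c}{m^{j+1}}\le\frac{y_{m^j}}{m^j}-\frac{y_{m^{j+1}}}{m^{j+1}}.$$
Summing gives $\sum_j\eta(Lm^j)/m^j<\infty$. Since $\eta(x)/x$ is nonincreasing, this is equivalent to $\int_1^\infty\eta(x)x^{-2}dx<\infty$, and so to $\sum_n\eta(\rho^n)/\rho^n<\infty$.

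With $x_n=\phi^{\circ n}(1)\ge\rho^n$, we get $\sum\eta(x_n)/x_n<\infty$. But $\ell_{n+1}/\ell_n=1-\eta(x_n)/(kx_n)>0$. So $\ell_n$ has a positive limit, a contradiction. ∎

**Corollary 4.** *Assume (2) with $\ell_n\to0$. Then the spectral radius satisfies $r_A(a)\le\|a\|_B$, the algebra $A$ is symmetric, and $C^*(A)=B$. If $\sum\ell_n<\infty$, then $A$ is \*-regular.*

*Proof.* The inequality follows from Proposition 3.

Let $b\in A^+$ be invertible in $B^+$. By density there is $b'\in A^+$ such that $1-bb'$ and $1-b'b$ lie in $A$ and have $B$-norm less than one. Then $bb'$ and $b'b$ are invertible in $A^+$, and hence so is $b$. Spectra in $A^+$ and $B^+$ therefore agree, and $A$ is symmetric.

Any \*-representation $\Pi$ satisfies $\|\Pi(a)\|^2\le r_A(a^*a)\le\|a\|_B^2$. So $C^*(A)=B$.

Now assume $\sum\ell_n<\infty$. Let $J$ be a closed ideal of $B$ and let $b=b^*\in J$. Choose $h=h^*\in A$ with $\|h-b\|_B<\varepsilon$. The image of $h$ in $B/J$ has spectrum in $[-\varepsilon,\varepsilon]$. By (4), $h-g_\varepsilon(h)$ lies in $A\cap J$ and is within $3\varepsilon$ of $b$. Thus $A\cap J$ is dense in $J$.

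It follows that $J\mapsto A\cap J$ preserves and reflects inclusions. It also preserves intersections. So it restricts to a homeomorphism $\operatorname{Prim}B\to\operatorname{Prim}_*A$ for the hull-kernel topologies. ∎

## 5. Models and sharpness

A *filtration* of a C\*-algebra $B$ is an increasing family $(E_t)_{t\ge0}$ of closed self-adjoint subspaces, with dense union and $E_sE_t\subset E_{s+t}$. Let $\Omega$ be a concave increasing bijection of $[0,\infty)$. Define $A(E,\Omega)$ to be the set of $f\in B$ for which
$$\|f\|=\inf\Big\{\sum_ie^{\Omega(t_i)}\|f_i\|_B:\ f=\sum_{i=1}^\infty f_i,\ f_i\in E_{t_i}\Big\}$$
is finite. We call the weighted sum the *cost* of the representation.

This space is a quotient of an $\ell^1$-sum of Banach spaces, and $\Omega$ is subadditive. So it is a Banach algebra with isometric involution, in which $\bigcup E_t$ is dense. Discarding the terms with $t_i>t$ shows that
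$$\operatorname{dist}_B(f,E_t)\le e^{-\Omega(t)}\|f\|.\tag{9}$$

**Lemma 5.** *If $\|f\|_B\le1$ and $\|f\|\le e^{\Omega(t)}$, then $\|f^k\|\le5^ke^{\Omega(kt)}$.*

*Proof.* Take a representation of cost at most $2e^{\Omega(t)}$. The terms with $t_i>t$ have total $B$-norm at most $2$. So the remaining terms sum to an element of $E_t$ of $B$-norm at most $3$. Merging them gives a representation with all $t_i\ge t$ and cost at most $5e^{\Omega(t)}$.

For $s_1,\dots,s_k\ge t$, concavity gives
$$\Omega(s_1+\dots+s_k)\le\Omega(kt)+\sum_j\big(\Omega(s_j)-\Omega(t)\big).$$
Expanding $f^k$ now gives a representation of cost at most $5^ke^{\Omega(kt)}$. ∎

For a gauge $\phi$, call the functions $\Omega(t)=\omega(k^jt)$, $j=0,1,\dots$, *admissible*. They satisfy $\Omega(kt)=\phi(\Omega(t))$. In the case $p=1$, the admissible functions are $\Omega(t)=j\log(1+t)$, $j\ge1$. They satisfy $\Omega(kt)\le\Omega(t)+j\log k$.

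In both cases, Lemma 5 shows that $A(E,\Omega)$ satisfies (2). Each admissible $\Omega$ is $O(\omega)$, and for every $\mu$ there is an admissible $\Omega\ge\mu\omega$.

Let $T_\Omega^d$ be the algebra obtained from $B=C(\mathbb T^d)$ and $E_t=\operatorname{span}\{e^{in\cdot x}:|n|\le t\}$. Directly from the definition,
$$\sup_n|\hat f(n)|e^{\Omega(|n|)}\le\|f\|\le\sum_n|\hat f(n)|e^{\Omega(|n|)}.\tag{10}$$

**The lower bound on growth.** In $T^1_\omega$ take $h(x)=\pi\cos x$, and let $t\ge1$. The function $\operatorname{Re}e^{ith}=\cos(\pi t\cos x)$ alternates between $1$ and $-1$ at $2\lfloor t\rfloor+1$ points of $[0,\pi]$, and likewise on $[-\pi,0]$. A real trigonometric polynomial at uniform distance less than one from it has at least $4\lfloor t\rfloor$ zeros. Its degree is therefore at least $2\lfloor t\rfloor>t$. So $\operatorname{dist}_B(e^{ith},E_t)\ge1$, and (9) gives $\|e^{ith}\|\ge e^{\omega(t)}$.

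**Failure of symmetry.** Suppose $\ell_n\not\to0$. Then $\omega(t)\ge\delta t$ for some $\delta>0$. By (10), $e^{ix}$ has spectral radius at least $e^\delta$ in $T^1_\omega$. So some character takes a value of modulus greater than one at $e^{ix}$. Since $\cos^2x+\sin^2x=1$, this character cannot be real on both $\cos x$ and $\sin x$. Hence $T^1_\omega$ is not symmetric.

**Failure of \*-regularity.** Suppose $\sum\ell_n=\infty$. By (10) and (CL), no nonzero element of $T^1_\omega$ vanishes on an arc. A closed semicircle is thus dense in $\operatorname{Prim}_*T^1_\omega$. But it is a proper closed subset of $\operatorname{Prim}C^*(T^1_\omega)$. Hence $T^1_\omega$ is not \*-regular.

**Only $\mathcal E_\omega$ operates.** Suppose $\sum\ell_n<\infty$ or $p=1$. Let $f$ operate on $T^d_\Omega$ for every admissible $\Omega$.

Let $s$ be the $2\pi$-periodic function equal to $x$ on $(-\pi,\pi]$. Choose a real even $\chi\in\mathcal D_\omega(\mathbb R)$ of integral one, supported in $[-1,1]$. For $L>0$ put $h_j(x)=L\,(s*\chi)(x_j)$. By (10), $h_j$ belongs to every $T_\Omega^d$ with $\Omega$ admissible. Also $h_j(x)=Lx_j$ on $[-2,2]^d$.

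So $F=f(h_1,\dots,h_d)$ belongs to all these algebras. By (10), $\hat F(n)=O(e^{-\mu\omega(|n|)})$ for every $\mu$. Take $\chi_1\in\mathcal D_\omega(\mathbb R^d)$ equal to one on $[-2,2]^d$. Since
$$\widehat{\chi_1F}(\xi)=\sum_n\hat F(n)\,\hat\chi_1(\xi-n),$$
subadditivity of $\omega$ gives $\chi_1F\in\mathcal D_\omega$. On $[-2,2]^d$ this function equals $f(Lx)$. As $L$ is arbitrary, $f\in\mathcal E_\omega$.

Together with Sections 3 and 4, this proves Theorem B and Theorem A(2). Theorem A(1) is the case $\phi(x)=px$. ∎

**The example (3).** Up to the value of $C$, condition (3) is (2) for
$$\phi(x)=kx-\frac{\gamma x}{\log(x+b)},$$
which is a gauge for large $b$. With $x_n=k^n\ell_n$, we have
$$\frac{\ell_{n+1}}{\ell_n}=1-\frac{\gamma}{k\log(x_n+b)}.$$
From $x_n\ge\rho^n$ we first get $\log\ell_n=O(\log n)$. Then $\log(x_n+b)=n\log k+O(\log n)$, and so $\ell_n\asymp n^{-\gamma/(k\log k)}$. This gives the threshold $\gamma>k\log k$.

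It also gives $\omega(t)\asymp t(\log t)^{-\gamma/(k\log k)}$ at infinity. By the lower bound on growth and Theorem A, $T^1_\omega$ satisfies (1) for no choice of parameters.

## 6. Ideals and the Wiener property

Assume (2) with $\sum\ell_n<\infty$, or assume $p=1$. Corollary 4 applies in both cases.

**Lemma 6.** *Let $I$ be an ideal of $A$ and let $h=h^*\in A\cap\overline I^B$. If $f\in\mathcal E_\omega(\mathbb R)$ vanishes near $0$, then $f(h)\in I$.*

*Proof.* Choose $g\in\mathcal E_\omega$ with $g(0)=0$ and $gf=f$. Then $g(h)\in\overline I^B$, so there is $y\in I$ with $\|g(h)-y\|_B<1$. By Corollary 4, $1-g(h)+y$ is invertible in $A^+$. Finally, $(1-g(h)+y)f(h)=yf(h)\in I$. ∎

**Proof of Theorem C(1).** The ideal $K$ is closed and self-adjoint. For $a\in K$ with $\|a\|\le1$, put
$$b=g_\varepsilon(\operatorname{Re}a)+i\,g_\varepsilon(\operatorname{Im}a).$$
By Lemma 6, $a-b\in I$. By (4), $\|b\|_B\le4\varepsilon$. By (6), $\|b\|\le R_\varepsilon$ for a constant independent of $a$. Proposition 3, applied to the elements $b/(4\varepsilon)$, gives $\limsup\beta_n(K/I)^{1/n}\le4\varepsilon$. So $K/I$ is topologically nilpotent.

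If a proper closed ideal $I$ violates (W), then $\overline I^B=B$. Hence $K=A$, and $A/I$ is a nonzero topologically nilpotent quotient. Conversely, suppose $A/I$ is such a quotient, and let $\Pi$ be a \*-representation vanishing on $I$. Each $\Pi(a^*a)$ has spectral radius zero, so $\Pi=0$. Thus $I$ violates (W).

Finally, suppose $A\hat\otimes A\to A$ is onto. The open mapping theorem gives $c$ such that $\beta_n(R)\le c\,\beta_{n+1}(R)$ for every quotient $R$ of $A$. If $R$ is topologically nilpotent, then $\beta_1(R)\le c^n\beta_{n+1}(R)\to0$, so $R=0$. ∎

**Proof of Theorem C(2).** Here $\omega(t)=\log(1+t)$. Take an integer $m>c$, with $c$ as in (6). Put $G=g_1^m$ and $G_\varepsilon(x)=\varepsilon^mG(x/\varepsilon)$.

Let $h=h^*\in K$ with $\|h\|\le1$. By Lemma 6, $h^m-G_\varepsilon(h)\in I$. By (6),
$$\|G_\varepsilon(h)\|\le(1+c)\,\varepsilon^m\int|\hat G(t)|\,(1+|t|/\varepsilon)^c\,dt\longrightarrow0\qquad(\varepsilon\to0).$$
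So $h^m\in I$ for every self-adjoint $h\in K$.

For self-adjoint $h_1,h_2\in K$, the polynomial $s\mapsto(h_1+sh_2)^m+I$ vanishes on $\mathbb R$, and hence at $s=i$. By (NH), $K^N\subset I$ for $N=2^m-1$.

If $A^2$ is dense, so is $A^N$. A closed ideal $I$ with $\overline I^B=B$ contains $A^N$, and therefore equals $A$. So (W) holds. If $A^2$ is not dense, then $A/\overline{A^2}$ is nonzero and nilpotent, so (W) fails. ∎

## 7. Proof of Theorem C(3)

Let $\sigma=\log_kp\in(0,1)$. By Lemma 5, every algebra $A(E,t^\sigma)$ satisfies (1). We construct one that has dense square and a nonzero continuous homomorphism into a Volterra algebra.

**The target algebra.** Fix an integer $\nu>2/\sigma$. Let
$$V=\{v\in C^{\nu-1}[0,1]:v(0)=\dots=v^{(\nu-1)}(0)=0\},\qquad\|v\|_V=\|v^{(\nu-1)}\|_\infty,$$
with the commutative product $(vw)(t)=\int_0^tv(t-s)w(s)\,ds$. Since $|v(t)|\le\|v\|_V\,t^{\nu-1}/(\nu-1)!$, placing all derivatives on the first factor gives
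$$\|v_1\cdots v_n\|_V\le\frac{\|v_1\|_V\cdots\|v_n\|_V}{(\nu(n-1))!}.\tag{11}$$
Nonnegative smooth functions of integral one supported in $(0,\delta)$ form an unbounded approximate identity for $V$ as $\delta\to0$.

**Lemma 7.** *Let $X$ be a compact neighbourhood of $0$ in $\mathbb R^s$, and let $R,D\ge1$. There is $\Lambda=\Lambda(X,R,D)$ such that*
$$\|Q(v_1,\dots,v_s)\|_V\le e^{t^\sigma}\sup_X|Q|$$
*whenever $t\ge\Lambda$, $\|v_i\|_V\le R$, and $Q$ is a polynomial of degree at most $Dt$ with $Q(0)=0$.*

*Proof.* Let $[-\delta,\delta]^s\subset X$. Repeated use of Markov's inequality gives $|\partial^\alpha Q(0)|\le(D^2t^2/\delta)^{|\alpha|}\sup_X|Q|$. Put $y=sRD^2t^2/\delta$. By Taylor's formula and (11),
$$\|Q(v)\|_V\le\sup_X|Q|\sum_{n\ge1}\frac{y^n}{(\nu(n-1))!}\le y\,e^{y^{1/\nu}}\sup_X|Q|.$$
Now use $2/\nu<\sigma$. ∎

**A tower of polynomial algebras.** For each stage $j\ge0$ we construct:

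* a compact neighbourhood $X_j$ of $0$ in a Euclidean space, and the algebra $P_j$ of polynomials without constant term on it;
* a real polynomial surjection $X_{j+1}\to X_j$ of degree at most two sending $0$ to $0$, which embeds $P_j$ in $P_{j+1}$ isometrically for the supremum norms;
* a homomorphism $\Theta:P_j\to V$ extending the previous one, specified on the coordinates;
* a number $\Lambda_j\ge\Lambda(X_j,R_j,2^j)$, where $R_j\ge1$ bounds the norms of the images of the stage $j$ coordinates, with $\Lambda_0\ge1$ and $\Lambda_{j+1}\ge\Lambda_j+1$.

Start with $X_0=[-1,1]$. Send its coordinate to any nonzero element of $V$, and choose $R_0$ and $\Lambda_0$. Now let $j$ be even, with stage $j$ coordinates $x_1,\dots,x_s$.

*Stage $j+1$.* Let $X_{j+1}=X_j\times[-1,1]^s$, with coordinates $(x,z)$, projecting onto $X_j$. Put $R_{j+1}=R_j$ and choose $\Lambda_{j+1}$. Only then put
$$\varepsilon=2^{-j}\exp(-\Lambda_{j+1}^\sigma).$$
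Choose $w\in V$ with $\|\Theta(x_i)-w\Theta(x_i)\|_V\le\varepsilon$ for all $i$, and set
$$\Theta(z_i)=\varepsilon^{-1}\big(\Theta(x_i)-w\Theta(x_i)\big).$$
These elements have norm at most one, so $R_{j+1}$ is a valid bound.

*Stage $j+2$.* Use coordinates $(u,z,y)\in\mathbb R^s\times\mathbb R^s\times\mathbb R$ and the map
$$(u,z,y)\longmapsto(\varepsilon z+yu,\ z).$$
Let $X_{j+2}$ be the preimage of $X_{j+1}$ intersected with a large closed cube centred at $0$. It maps onto $X_{j+1}$, because $(x-\varepsilon z,z,1)\mapsto(x,z)$. Set $\Theta(u_i)=\Theta(x_i)$ and $\Theta(y)=w$, and keep $\Theta(z_i)$. This respects the relation $x_i=\varepsilon z_i+yu_i$. Then choose $R_{j+2}$ and $\Lambda_{j+2}$.

**The algebra.** Let $B$ be the commutative C\*-algebra obtained by completing $P=\bigcup P_j$. Give the stage $j$ coordinates weight $\Lambda_j$. Let $E_t$ be the span of the nonempty products of coordinates of total weight at most $t$. These finite-dimensional spaces form a filtration with union $P$. Put $A=A(E,t^\sigma)$.

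If $\Lambda_j\le t<\Lambda_{j+1}$, the elements of $E_t$ lie in $P_j$ and have degree at most $2^jt$. If $t<\Lambda_0$, then $E_t=0$. So Lemma 7 gives
$$\|\Theta(f)\|_V\le e^{t^\sigma}\|f\|_B\qquad(f\in E_t,\ t\ge0).$$
Let $f\in E_T$ have a representation $\sum f_i$ of finite cost. The sum of the terms with $t_i\le T$ lies in $E_T$, and hence so does the sum of the others. Therefore
$$\|\Theta(f)\|_V\le\sum_{t_i\le T}e^{t_i^\sigma}\|f_i\|_B+e^{T^\sigma}\sum_{t_i>T}\|f_i\|_B\le\sum_ie^{t_i^\sigma}\|f_i\|_B.$$
Thus $\Theta$ extends to a nonzero contractive homomorphism $A\to V$.

**The square is dense.** Let $\delta_j$ be the largest distance in $A$ from a stage $j$ coordinate to $A^2$. Modulo $A^2$, each stage $j$ coordinate is a stage $j+1$ coordinate times a factor in $(0,1]$. So $\delta_j\le\delta_{j+1}$. For even $j$,
$$\|x_i-yu_i\|=\varepsilon\|z_i\|\le\varepsilon\exp(\Lambda_{j+1}^\sigma)=2^{-j}.$$
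Hence every $\delta_j$ is zero. So $P\subset\overline{A^2}$, and $\overline{A^2}=A$.

**(W) fails.** Suppose a nonzero \*-representation $\Pi$ annihilates the proper closed ideal $\ker\Theta$. Choose $h=h^*$ with $\Pi(h)\ne0$. Choose $f,g\in\mathcal D_{t^\sigma}$ vanishing near $0$, with $f(\Pi(h))\ne0$ and $gf=f$. By (11),
$$\Theta(f(h))=\Theta(g(h))^n\,\Theta(f(h))\longrightarrow0.$$
So $f(h)\in\ker\Theta$. But $\Pi(f(h))=f(\Pi(h))\ne0$, a contradiction. ∎

## 8. Proof of Theorem D

**(a) implies (b).** Let $L$ be a closed ideal of finite codimension. Any linear extension to $A$ of a bimodule homomorphism defined on $L$ is intertwining, because the two maps in the definition vanish on $L$. So, by (a), all bimodule homomorphisms from $L$ into Banach bimodules are continuous.

Let $\lambda$ be any linear functional on $K$ that vanishes on $K^2$. Let $X$ be the finite-dimensional space of bilinear forms on $A^+/K$, with the actions $(a\cdot F\cdot b)(x,y)=F(xa,by)$. The formula
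$$\theta(\xi)(x,y)=\lambda(x\xi y)$$
defines a bimodule homomorphism $K\to X$. It is continuous, and hence so is $\lambda$. Since every such $\lambda$ is continuous, $K^2$ is closed and of finite codimension.

The completion of $(K^2,\|\cdot\|_{\rm pr})$ is a Banach $A$-bimodule. The inclusion of $(K^2,\|\cdot\|)$ into it is a bimodule homomorphism, and so is continuous. As $\|\cdot\|\le\|\cdot\|_{\rm pr}$, this proves (b).

**(b) implies (a).** Let $\theta:A\to X$ be intertwining. Let $I$ be the set of $a\in A$ for which $\xi\mapsto\theta(a\xi)$ and $\xi\mapsto\theta(\xi a)$ are continuous. Equivalently, $a\theta(\cdot)$ and $\theta(\cdot)a$ are continuous. These two descriptions show that $I$ is an ideal, and the Banach–Steinhaus theorem shows that it is closed. Put $J=\overline I^B$ and $K=A\cap J$.

*Step 1: $K$ has finite codimension.* Suppose $B/J$ is infinite-dimensional. Then it contains a self-adjoint $b$ with infinite spectrum. For each $n$, choose continuous functionals $\lambda_1,\dots,\lambda_n$ on $B/J$ with $\det(\lambda_i(b^j))_{i,j=1}^n\ne0$.

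The function $h\mapsto\det(\lambda_i(h^j+J))$ is a continuous polynomial on the real Banach space of self-adjoint elements of $A$. It is nonzero by density, so its zero set is nowhere dense. By Baire's theorem, some $h=h^*\in A$ has linearly independent powers modulo $J$. Thus $h+J$ has infinite spectrum.

Apply to $h$ cutoffs from (BB) whose supports are disjoint and avoid $0$, each equal to one at a point of this spectrum. After normalizing, we obtain $a_n\in A$ with
$$\|a_n\|=1,\qquad a_n^2\notin J,\qquad a_na_m=0\quad(n\ne m).$$
Passing to a subsequence, we may assume that every map $\xi\mapsto\theta(a_n^2\xi)$ is discontinuous; the right-hand case is symmetric.

Let $c_n\ge1$ bound the norm of the action of $a_n$ on $X$ and the norm of $\xi\mapsto\theta(a_n\xi)-a_n\theta(\xi)$. Choose $\xi_n$ with $\|\xi_n\|\le2^{-n}$ and $\|\theta(a_n^2\xi_n)\|>nc_n$. For $\xi=\sum a_n\xi_n$ we get
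$$nc_n<\|\theta(a_n\xi)\|\le c_n(1+\|\theta(\xi)\|)$$
for all $n$, which is impossible. So $K$ is a closed \*-ideal of finite codimension.

*Step 2: iterated factorization.* Let $S$ be the closed unit ball of $K$. Let $S_n$ be the absolutely convex hull of the products of $n$ elements of $S$. By (b), $K=W\oplus K^2$ with $\dim W<\infty$. Moreover, there is $c\ge1$ such that $S$ lies in $c$ times the absolutely convex hull of $(S\cap W)\cup\{aa':a,a'\in S\}$.

Start from $a\in S$ and expand repeatedly, as follows. In each word
$$w_1\cdots w_j\,a_1\cdots a_l\qquad(w_i\in S\cap W,\ a_i\in S)$$
with $l\ge1$, expand the factor $a_1$. Leave words with $l=0$ unchanged. Each expansion raises $2j+l$ by one. After $2n$ rounds, every word either has $l=0$ and $j\le n$, or has $2j+l=2n+1$ and hence length greater than $n$. Writing $W_n=W+\dots+W^n$, we get
$$S\subset c^{2n}\big((S\cap W_n)+S_n\big).\tag{12}$$

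*Step 3: conclusion.* By Theorem C(1), $c^{2n}\beta_n(K/I)\to0$. So (12) shows that the image of $S$ in $K/I$ is totally bounded. Hence $K/I$ is finite-dimensional. Being topologically nilpotent, it is nilpotent, say $K^N\subset I$.

The bilinear map $(a,b)\mapsto\theta(ab)$ on $I\times I$ is separately continuous, and therefore bounded. So $\theta$ is bounded on $S_{2N}$. It is also bounded on $S\cap W_{2N}$, since $W_{2N}$ is finite-dimensional. By (12), it is bounded on $S$. As $K$ is closed and of finite codimension, $\theta$ is continuous. ∎
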